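\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Wh}{\widehat{\mathbf{W}}}
\newcommand{\Dh}{\widehat{\mathcal{D}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
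\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Deformed $W$-algebras for arbitrary nilpotent elements]
{Deformed $W$-algebras for arbitrary nilpotent elements\\ and their classical limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every classical affine $W$-algebra $\W(\g,f)$, for any simple Lie algebra $\g$ and any nilpotent element $f$, is the flat $q\to1$ limit of a $q$-difference Poisson algebra obtained from the loop group by Hamiltonian reduction. The reduction is attached to a Weyl group element $w$, which is matched with $f$ by Lusztig's correspondence. When $w$ is elliptic, and in particular when $f$ is distinguished, we also embed the deformed algebra in an explicit deformed Heisenberg algebra.
\end{abstract}

\maketitle

\section{Introduction}

This paper constructs a $q$-difference Drinfeld--Sokolov reduction for each nilpotent element of a simple Lie algebra, and proves that it degenerates to the corresponding classical affine $W$-algebra.

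\subsection{History}
A simple Lie algebra $\g$ and a nilpotent element $f\in\g$ determine a Poisson vertex algebra (PVA) $\W(\g,f)$, the classical affine $W$-algebra \cite{DS,DSKV}. For principal $f$, its $q$-deformations have been studied since the 1990s. They arise as Poisson limits of the algebras $\W_{q,t}(\g)$ of Frenkel and Reshetikhin \cite{FR}, and from a reduction of the loop group along the Bruhat cell of a Coxeter element \cite{FRS,SS}. See \cite{Ze} for recent results relating the two pictures. Choi and Suh \cite{CS} proved that the reduced algebra of $SL_N$ has the principal $W$-algebra as its limit, by means of explicit generators.

Much less is known for other nilpotent elements. Two-parameter deformations have been constructed in type $A$ for special families, such as the rectangular \cite{Ne} and subregular \cite{Ha,FJM,BBF} ones. To our knowledge, no deformation of $\W(\g,f)$ for general $(\g,f)$ has been obtained, even at the Poisson level.

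In finite dimensions, Sevostyanov \cite{Se11} attached to each Weyl group element a Poisson slice to the conjugacy classes of the group $G$; related slices appear in \cite{HL,Ma,NTY}. He later showed that each conjugacy class meets such a slice of complementary dimension \cite{Se14}. These slices are our starting point.

\subsection{Deformed $W$-algebras attached to Weyl group elements}
Let $w$ be an admissible element of the Weyl group (Definition~\ref{def:adm}); every conjugacy class contains one. It determines a unipotent group $N$, a reductive group $Z$, and a Poisson bracket on the algebra $\V_q(G)$ of difference polynomials on $G$. We define $\W_q(G,w)$ to be the algebra of difference polynomials on $N\dot wZN$ which are invariant under the $q$-gauge action of $N$.

\begin{thm}[Theorems \ref{thm:gen}, \ref{thm:poisson} and \ref{thm:miura}]\label{thm:A}
The difference algebra $\W_q(G,w)$ is freely generated over $\V_q(Z)$ by $\ell(w)$ elements, and it inherits a Poisson bracket from $\V_q(G)$. If $w$ is elliptic, then $\W_q(G,w)$ is a Poisson subalgebra of the deformed Heisenberg algebra \eqref{eq:heis} of rank $\ell(w)$.
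\end{thm}

Here $q$ is a complex number, not a formal parameter, and the structure functions of the bracket are rational in $q$. The first assertion of the theorem is obtained by combining the methods of \cite{SS} and \cite{Se11}.

\subsection{Classical $W$-algebras as limits}
Our main result identifies the limits of these algebras. Put $q=e^{-h}$.

\begin{thm}[Theorems \ref{thm:limit} and \ref{thm:main}]\label{thm:B}
Let $f$ be any nilpotent element of a simple Lie algebra $\g$. There are an admissible element $w$ and a flat $\CC[h^{1/2}]$-form $\W_h$ of $\W_q(G,w)[h^{\pm1/2}]$ such that
\[
\W_h/h^{1/2}\W_h\simeq\W(\g,f).
\]
As $h\to0$, the difference quotient $(a(z)-a(qz))/h$ tends to the derivation of $\W(\g,f)$, and the rescaled bracket $h\{\cdot,\cdot\}$ tends to its $\lambda$-bracket. The class of $w$ is the one that Lusztig \cite{Lu} attaches to the unipotent class of $\exp f$.
\end{thm}

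The reductions defining $\W_q(G,w)$ and $\W(\g,f)$ use different gauge groups and different constraints, and in general there is no determinant formula for the generators. We therefore do not compare the reductions step by step. We take the holonomy over one step of a connection in the Slodowy slice, and move it into the slice of $w$ by a formal gauge transformation. In the resulting coordinates the deformed Poisson operator has the form
\[
H-HBH,
\]
where $H$ is the Poisson operator of $\W(\g,f)$. There is no need to know $B$: all generators of $\W(\g,f)$ have conformal weight at least $1$, and this forces the second term to disappear in the limit.

All our results concern Poisson algebras. We do not construct two-parameter quantizations, and we do not compare our algebras with those of \cite{Ne,Ha,FJM,BBF}.

\subsection{Organization of the paper}
Section~\ref{sec:affine} sets up difference Poisson algebras and the bracket on $\V_q(G)$. Section~\ref{sec:W} reviews $\W(\g,f)$ and proves Theorem~\ref{thm:A}. The limit is computed in Section~\ref{sec:limit}. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:B} and give examples. Appendix~\ref{app} contains two facts on admissible elements.

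\section{Difference Poisson algebras and the deformed affine Poisson algebra}\label{sec:affine}

In this section, we fix an operator notation for brackets, in which the difference and differential settings can be compared directly. Throughout, $0<|q|<1$.

Let $G$ be a simply connected simple complex group, with opposite Borel subgroups $B_\pm$, maximal torus $T=B_+\cap B_-$, roots $\Phi\supset\Phi^+$, and Lie algebra $\g=\n_+\oplus\h\oplus\n_-$. We identify $\g$ with $\g^*$ by a nondegenerate invariant form $(\cdot,\cdot)$. We fix a Weyl group element $w$ of order $d$ and a representative $\dot w\in G$.

\subsection{Difference Poisson algebras}
A \emph{difference algebra} is a commutative $\CC$-algebra $K$ with an automorphism $D$. An example is the algebra $\OO$ of holomorphic functions on $\CC^\times$, with $(Da)(z)=a(qz)$. We write $\oint a$ for the constant term of $a\in\OO$, and $\langle\cdot,\cdot\rangle$ for the constant term of a pairing of $\OO$-valued vectors.

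For an affine variety $X$, let
\[
\V_q(X)=\bigotimes_{n\in\ZZ}\CC[X],
\]
where the $n$-th copy of $a$ is written $a(q^nz)$. Homomorphisms of difference algebras $\V_q(X)\to K$ are the same as points of $X(K)$. In particular, $a\in\V_q(X)$ has Fourier modes $a[m]=\oint z^ma$, which are functions on the loop space $X(\OO)$.

Put $p(D)=1+D+\dots+D^{d-1}$. Let $\E(X)$ be the ring obtained from the ring of difference operators $\V_q(X)[D^{\pm1}]$ by adjoining an inverse of $p(D)$. It has an anti-involution with $a^*=a$ and $D^*=D^{-1}$. The numbers $p(q^r)$, $r\in\ZZ$, are bounded away from zero, so each loop makes $\OO$ an $\E(X)$-module. Let $\F(X)$ be the algebra of functions on $X(\OO)$ generated by all $\oint P$, where $P$ is built from $\V_q(X)$ and $z^{\pm1}$ by sums, products and the operators $D^{\pm1}$, $p(D)^{-1}$.

Suppose that $X$ is a left coset of an algebraic group with Lie algebra $\mathfrak x$. We identify a tangent vector $\delta L$ at $L$ with $L^{-1}\delta L\in\mathfrak x$. Each $a\in\V_q(X)$ then has a Fr\'echet derivative $da$, which is a row of difference operators, and each $\varphi\in\F(X)$ has a gradient $\xi_\varphi\in\mathfrak x^*\otimes\OO$. A skew-adjoint matrix $\Pi:\mathfrak x^*\to\mathfrak x$ over $\E(X)$ is a \emph{Poisson operator} if
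\[
\{\varphi,\psi\}=\langle\Pi\xi_\varphi,\xi_\psi\rangle
\]
satisfies the Jacobi identity on $\F(X)$. In that case we call $\V_q(X)$ a \emph{$q$-difference Poisson algebra}, and we put
\begin{equation}\label{eq:master}
\{a,b\}=db\;\Pi\,(da)^*\in\E(X),\qquad a,b\in\V_q(X).
\end{equation}
Thus $\{a[m],b[n]\}=\oint z^n\{a,b\}(z^m)$. In the notation of \cite{FRS,CS}, a term $b_1\phi(D)a_1$ of \eqref{eq:master} contributes $\sum_{r\in\ZZ}\phi(q^r)(z'/z)^ra_1(z)b_1(z')$ to $\{a(z),b(z')\}$.

We allow vectors to have coefficients in any left module over the ring of operators in use, and we omit this module from the notation. Taking the ring itself as the module turns identities between vectors into identities between matrices.

\subsection{The bracket attached to $w$}
Write $\h=\h^w\oplus\h'$, where $\h'=(1-w)\h$. Let $P_\pm,P_0$ be the projections of $\g$ to $\n_\pm,\h$. Define
\[
\theta=w^{-1}D\ \text{ on }\h',\qquad\theta=-1\ \text{ on }\h^w,
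\]
\[
R_+=P_++\frac1{1-\theta}P_0,\qquad R_-=R_+-1=-P_-+\frac\theta{1-\theta}P_0,\qquad R=R_++R_-.
\]
The eigenvalues of $w$ on $\h'$ are roots of $p$, so these are matrices over $\CC[D^{\pm1},p(D)^{-1}]$. For $\xi\in\g$ put $\tilde\xi=\Ad_L\xi$. Since $\theta$ is orthogonal and commutes with $D$, the formula
\begin{equation}\label{eq:STS}
\langle\Pi\xi,\eta\rangle=\tfrac12\langle R\tilde\xi,\tilde\eta\rangle+\tfrac12\langle R\xi,\eta\rangle-\langle DR_+\xi,\tilde\eta\rangle-\langle R_-D^{-1}\tilde\xi,\eta\rangle
\end{equation}
defines a Poisson operator on $G$. This is a theorem of Semenov-Tian-Shansky; see \cite[Section 2.2]{SS} or \cite[Proposition B.2]{CS}.

The \emph{$q$-gauge action} is $g\cdot L=D(g)Lg^{-1}$. Put
\[
A=\Ad_L^{-1}D,\qquad\rho=A-1.
\]
Then $\rho x$ is the infinitesimal gauge action of $x\in\g$, and $\rho^*=A^{-1}-1$. Substituting $R_\pm=(R\pm1)/2$ in \eqref{eq:STS}, we find
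\begin{equation}\label{eq:Pi}
\Pi=\tfrac12(A^{-1}-A)+\tfrac12\rho R\rho^*=(AR_+-R_-)\rho^*=\rho(R_-\rho^*-1).
\end{equation}
The map $L\mapsto g\cdot L$ has differential $\Ad_g$, and it conjugates $A$ by $\Ad_g$.

\section{Classical and deformed $W$-algebras}\label{sec:W}

In this section, we recall the Poisson operator of a classical $W$-algebra. We then construct $\W_q(G,w)$ and describe its generators, bracket and Miura transformation.

\subsection{Classical $W$-algebras}\label{subsec:classical}
Let $\kk$ be a reductive Lie algebra with a nondegenerate invariant form, and let $(e,\mathsf h,f)$ be an $\mathfrak{sl}_2$-triple in $\kk$, possibly zero. Choose a basis $e_1,\dots,e_r$ of the centralizer $\kk^e$ with $[\mathsf h,e_i]=2(\Delta_i-1)e_i$. Then
\begin{equation}\label{eq:weights}
\Delta_i\in\tfrac12\ZZ,\qquad\Delta_i\ge1 .
\end{equation}
The classical $W$-algebra is the algebra $\W=\W(\kk,f)=\CC[\partial^nu_i]$ of differential polynomials on the Slodowy slice $f+\kk^e$. Put
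\[
U=f+\sum_iu_ie_i,\qquad\nabla=\partial+\ad U .
\]
We grade $\W$ and the ring of differential operators $\W[\partial]$ by giving $u_i$ weight $\Delta_i$ and $\partial$ weight $1$. The $\lambda$-bracket $\{a{}_\lambda b\}$ is the symbol of the operator
\[
\{a,b\}=db\;H\,(da)^*,\qquad(da)_i=\sum_n\frac{\partial a}{\partial(\partial^nu_i)}\,\partial^n,\qquad\partial^*=-\partial.
\]
Here $H:(\kk^e)^*\to\kk^e$ is a matrix over $\W[\partial]$, and $H_{ij}$ is homogeneous of weight $\Delta_i+\Delta_j-1$ \cite{DSKV}.

Let $\Wh$ and $\Dh$ be the completions of $\W$ and $\W[\partial]$ with respect to weight. In either ring, $F^m$ denotes the ideal of series whose terms all have weight at least $m$. The \emph{residue} of a series is its term of weight zero. A square matrix over $\Dh$ is invertible if and only if its residue is.

The next lemma is the known description of $H$ as a Dirac reduction; see \cite{Di}.

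\begin{lem}\label{lem:H}
Let $y\in\kk$ have coefficients in $\Dh$. If $\nabla y\in\kk^e$, then $\nabla y=H(y|_{\kk^e})$.
\end{lem}

\begin{proof}
Let $\m$ be the gauge algebra of the Drinfeld--Sokolov reduction with first class constraints, so that $\kk^e\subset\m^\perp$. The reduction extends a covector $\chi\in(\kk^e)^*$ to some $y_0\in\kk$ with $\nabla y_0\in\m^\perp$. It then sets $H\chi=\nabla(y_0+y_1)$, where $y_1\in\m$ is chosen so that the result lies in $\kk^e$. Note that $y_0+y_1$ also extends $\chi$.

Take $\chi=y|_{\kk^e}$. Then $y-y_0-y_1$ lies in $(\kk^e)^\perp=[e,\kk]$ and is killed by $\nabla:[e,\kk]\to\kk/\kk^e$. The residue $\ad f$ of this map is bijective, so $y=y_0+y_1$.
\end{proof}

\subsection{Construction of $\W_q(G,w)$}
Let $\Phi^w$ be the set of roots fixed by $w$. These are the roots which vanish on $\h'$. For $\alpha\in\Phi^+\setminus\Phi^w$, let $\nu(\alpha)$ be the least $j\ge1$ with $w^j\alpha<0$.

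\begin{defn}\label{def:adm}
The element $w$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] There is a real vector $v\in\h'$ with $\alpha(v)>0$ for all $\alpha\in\Phi^+\setminus\Phi^w$.
\item[(A2)] If $\alpha,\beta\in\Phi^+\setminus\Phi^w$ and $\alpha+\beta\in\Phi$, then $\nu(\alpha+\beta)\le\max(\nu(\alpha),\nu(\beta))$.
\end{itemize}
\end{defn}

By (A1), $\nu$ is finite, since $\sum_{j=0}^{d-1}w^j\alpha$ vanishes on $\h'$. Condition (A2) is the convexity condition of Ivanov and Nie; see \cite{NTY}. From now on $w$ is admissible.

By (A1), $\Phi^w$ is the root system of the standard Levi subgroup which centralizes $v$. The corresponding parabolic subalgebra is
\[
\p=\z\oplus\h'\oplus\n,\qquad\z=\h^w\oplus\bigoplus_{\alpha\in\Phi^w}\g_\alpha,\qquad\n=\bigoplus_{\alpha\in\Phi^+\setminus\Phi^w}\g_\alpha=\p^\perp .
\]
Let $Z$ and $N$ be the connected subgroups with Lie algebras $\z$ and $\n$. The group $Z$ is normalized by $\dot w$ and centralizes $\h'$.

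By (A2), the roots with $\nu\le k$ are the roots of a subgroup $N_k\subset N$. Here $N_0=1$, and $N_k=N$ for large $k$. Adding a fixed root does not change $\nu$, so $Z$ normalizes $N_k$. Put
\[
M=N\dot wZN,\qquad\Sigma=\dot wZN_1,\qquad\s=\operatorname{Lie}(ZN_1).
\]
For $k\ge1$, the roots with $1<\nu\le k$ are the roots of a subgroup $N_k'$, also normalized by $Z$. Multiplication $N_k'\times N_1\to N_k$ is an isomorphism of varieties, and $\dot wN_k'\dot w^{-1}\subset N_{k-1}$. Hence, on points with values in any algebra,
\begin{equation}\label{eq:shift}
\Sigma\,N_k\subset N_{k-1}\,\Sigma\qquad(k\ge1).
\end{equation}
In particular $M=N\Sigma$. By Lemma~\ref{lem:closed}, $M$ is closed in $G$ and multiplication $N\times\Sigma\to M$ is an isomorphism. The resulting projection $M\to Z$ sends $n\dot wcn'$ to $c$, for all $n,n'\in N$.

\begin{defn}
The \emph{deformed $W$-algebra} $\W_q(G,w)$ consists of all $a\in\V_q(M)$ such that $a(g\cdot L)=a(L)$ for all difference algebras $K$, all $g\in N(K)$ and all $L\in M(K)$.
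\end{defn}

\subsection{Generators}
The following cross-section theorem is a version of results in \cite{SS,Se11,HL,Ma,NTY}. We give the short proof in the form that we need.

\begin{thm}\label{thm:gen}
For every difference algebra $K$, the gauge action $N(K)\times\Sigma(K)\to M(K)$ is bijective. Consequently, restriction to $\Sigma$ is an isomorphism
\[
\W_q(G,w)\simeq\V_q(\Sigma)=\V_q(Z)\otimes\CC[T_\alpha(q^nz)\mid\alpha\in\Phi^+,\ w\alpha<0,\ n\in\ZZ],
\]
where the $T_\alpha$ are root coordinates on $N_1$.
\end{thm}

\begin{proof}
Let $L=n\sigma$ with $n\in N_k(K)$, $k\ge1$, and $\sigma\in\Sigma(K)$. The action of $D^{-1}(n)^{-1}$ takes $L$ to $\sigma D^{-1}(n)$, which lies in $N_{k-1}\Sigma$ by \eqref{eq:shift}. Repeating this step brings $L$ into $\Sigma$.

Suppose that $D(g)\sigma=\sigma'g$ with $\sigma,\sigma'\in\Sigma(K)$ and $g\in N_k(K)$, $k\ge1$. The right side lies in $N_{k-1}\Sigma$. Since $M\simeq N\times\Sigma$, we get $D(g)\in N_{k-1}(K)$, and so $g\in N_{k-1}(K)$. By descending induction $g=1$ and $\sigma=\sigma'$.

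The bijection is natural in $K$. It therefore comes from an isomorphism $\V_q(M)\simeq\V_q(N)\otimes\V_q(\Sigma)$, under which the invariants form the second factor.
\end{proof}

Differentiating this isomorphism along $\Sigma$, we see that
\begin{equation}\label{eq:split}
\s\oplus\n\to T_LM,\qquad(v,x)\mapsto v+\rho x,
\end{equation}
is invertible over $\V_q(\Sigma)[D^{\pm1}]$. Since $\Sigma$ is affine, $TM|_\Sigma$ is a direct summand of the trivial bundle with fibre $\g$. So there is a matrix of difference operators $\pr:\g\to\s$ with $\pr(v+\rho x)=v$ for $v\in\s$ and $x\in\n$. Taking adjoints, we obtain for $\chi\in\s^*$
\begin{equation}\label{eq:lift}
(\pr^*\chi)|_\s=\chi,\qquad\rho^*\pr^*\chi\in\p .
\end{equation}

\subsection{Poisson structure}
The operator $\theta$ was chosen, following \cite{SS,Se11}, so that the next lemma holds. A subscript $\z$ denotes the $\z$-component of an element of $\p$.

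\begin{lem}\label{lem:tangent}
Let $L=n\dot wcn'\in M$, and let $\xi\in\g$ satisfy $\mu:=\rho^*\xi\in\p$. Then $\Pi\xi$ is tangent to $M$. Its image under the projection $M\to Z$ is $Q\mu_\z$, where
\[
Q=\Ad_{\dot wc}^{-1}DR_+-R_-:\z\to\z .
\]
\end{lem}

\begin{proof}
By \eqref{eq:Pi}, $\Pi\xi=\Ad_L^{-1}a-b$ with $a=DR_+\mu$ and $b=R_-\mu$. This is the velocity of the motion $L\mapsto\exp(ta)L\exp(-tb)$. We treat the three components of $\mu$ separately.

If $\mu\in\n$, then $a,b\in\n$. Such a motion preserves $M$ and fixes $c$. If $\mu\in\h'$, then $a,b\in\h'$ and $b=\theta R_+\mu=w^{-1}a$. Since $T$ normalizes $N$ and $\h'$ commutes with $Z$, this motion also preserves $M$ and fixes $c$. If $\mu\in\z$, then $a,b\in\z$. The motion preserves $M$ and moves $c$ with velocity $\Ad_{\dot wc}^{-1}a-b$.
\end{proof}

By this lemma and skew-symmetry, we have the following on $M$:
\begin{equation}\label{eq:depends}
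\text{if }\rho^*\xi,\rho^*\eta\in\p,\text{ then }\langle\Pi\xi,\eta\rangle\text{ depends only on }\xi|_{T_LM}\text{ and }\eta|_{T_LM}.
\end{equation}

\begin{thm}\label{thm:poisson}
The bracket \eqref{eq:STS} induces a $q$-difference Poisson structure on $\W_q(G,w)\simeq\V_q(\Sigma)$, with Poisson operator $\Pi_\Sigma=\pr\,\Pi\,\pr^*$. The bracket of any two elements is a finite sum of terms $b\,\phi(D)\,a$, with $a,b\in\W_q(G,w)$ and $\phi\in\CC[D^{\pm1},p(D)^{-1}]$.
\end{thm}

\begin{proof}
Let $\mathcal N\subset\F(G)$ consist of the functionals whose restriction to $M(\OO)$ is $N(\OO)$-invariant. Let $\mathcal I$ consist of those which vanish on $M(\OO)$. Since $M$ is closed, Theorem~\ref{thm:gen} gives $\mathcal N/\mathcal I\simeq\F(\Sigma)$. For $\varphi\in\mathcal N$ we have $\rho^*\xi_\varphi\in\n^\perp=\p$ on $M(\OO)$. Hence $\{\mathcal N,\mathcal I\}\subset\mathcal I$ by Lemma~\ref{lem:tangent}.

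Let $\varphi,\psi\in\mathcal N$ have gradients $\xi,\eta$ at $L\in M(\OO)$, and let $g\in N(\OO)$. Their gradients at $g\cdot L$ agree with $\Ad_g\xi$ and $\Ad_g\eta$ on the tangent space of $M$. By \eqref{eq:depends} and \eqref{eq:Pi},
\[
\{\varphi,\psi\}(g\cdot L)=\tfrac12\langle(A^{-1}-A)\xi,\eta\rangle+\tfrac12\langle R\Ad_g\rho^*\xi,\Ad_g\rho^*\eta\rangle,
\]
where $A$ and $\rho$ are taken at $L$. The operator $R$ preserves $\p$ and $\n=\p^\perp$, and $\Ad_g$ is trivial on $\p/\n$. So the right side is independent of $g$, and $\{\varphi,\psi\}\in\mathcal N$.

Thus $\mathcal N/\mathcal I$ is a Poisson algebra. Its operator is $\Pi_\Sigma$ by \eqref{eq:split}, \eqref{eq:lift} and \eqref{eq:depends}. The last assertion holds because $R$ occurs linearly in \eqref{eq:Pi}.
\end{proof}

\subsection{Miura transformation}
In this subsection $w$ is \emph{elliptic}, that is, $\h^w=0$. Then $Z=1$ and $\n=\n_+$. Choose a reduced expression $w=s_{i_1}\cdots s_{i_\ell}$, and put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Let $\phi_i:SL_2\to G$ be the homomorphism attached to the simple root $\alpha_i$. Set
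\[
\dot w=\prod_{k=1}^\ell\phi_{i_k}\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\kappa_i(Y)=\phi_i\begin{pmatrix}Y&0\\1&Y^{-1}\end{pmatrix},\qquad
\kappa=\kappa_{i_1}(Y_1)\cdots\kappa_{i_\ell}(Y_\ell).
\]
This choice of $\dot w$ is harmless, since all representatives are $T$-conjugate and $T$ preserves \eqref{eq:STS}. By \cite[Proposition 4.5]{BZ}, $\kappa$ identifies $(\CC^\times)^\ell$ with a dense open subset of $M\cap B_-$. Restriction along $\kappa$ defines the \emph{deformed Miura transformation}
\[
m_q:\W_q(G,w)\to\CC[Y_k(q^nz)^{\pm1}\mid1\le k\le\ell,\ n\in\ZZ].
\]
We give the target the bracket
\begin{equation}\label{eq:heis}
\{Y_j(z),Y_k(z')\}=\frac12\sum_{r\in\ZZ}\Big(\operatorname{sgn}(k-j)\,\beta_j+\frac{1+q^rw^{-1}}{1-q^rw^{-1}}\,\beta_j,\ \beta_k\Big)\Big(\frac{z'}z\Big)^rY_j(z)Y_k(z').
\end{equation}
It is Poisson because its operator is skew-adjoint and constant in the logarithmic frame.

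\begin{thm}\label{thm:miura}
The map $m_q$ is injective and preserves the Poisson brackets of Fourier modes.
\end{thm}

\begin{proof}
Let $m_q(a)=0$. The element $a$ is a function of finitely many variables $L_{-k},\dots,L_k\in M$, and it vanishes when they all lie in $B_-$. Take arbitrary $L_n\in M$. Since $NB_-/B_-$ is open and dense in $G/B_-$, there are $g_{-k},\dots,g_{k+1}\in N$ such that $L_n\cdots L_{-k}\,g_{-k}^{-1}\in g_{n+1}^{-1}B_-$ for $|n|\le k$. Then $g_{n+1}L_ng_n^{-1}\in B_-$, and gauge invariance gives $a=0$.

Now let $\varphi,\psi\in\mathcal N$ have gradients $\xi,\eta$ at a loop $L=\kappa$. Since $B_+\dot wB_+\simeq M\times T$, we may assume by \eqref{eq:depends} that $P_0\xi=P_0\eta=0$. This means that $\xi$ and $\eta$ vanish on right translations by $T$. The condition $\rho^*\xi\in\p$ reads $P_-D^{-1}\tilde\xi=P_-\xi$, and likewise for $\eta$. So the last two terms of \eqref{eq:STS} add up to $-\langle(P_+-P_-)\xi,\eta\rangle$, and
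\begin{equation}\label{eq:ultra}
\{\varphi,\psi\}=\oint\pi(\xi,\eta)+\frac12\Big\langle\frac{1+\theta}{1-\theta}P_0\tilde\xi,P_0\tilde\eta\Big\rangle .
\end{equation}
Here $\pi(\xi,\eta)=\frac12((P_+-P_-)\tilde\xi,\tilde\eta)-\frac12((P_+-P_-)\xi,\eta)$ is the standard multiplicative Poisson tensor of $G$.

Put $\mathsf y_k=Y_k\partial/\partial Y_k$. For $t\in T$ we have
\begin{equation}\label{eq:torus}
t\,\kappa_i(Y)=\kappa_i(\alpha_i(t)Y)\,s_i(t).
\end{equation}
It follows that $P_0\tilde\xi=\sum_k\xi(\mathsf y_k)\beta_k$.

The tensor $\pi$ is computed as in \cite{KZ}. A calculation in $SL_2$ shows that its value at $\kappa_i(Y)$ is $-\frac12Y\partial_Y\wedge\mathsf r_i$, where $\mathsf r_i$ is right translation by $\alpha_i\in\h$. By multiplicativity, $\pi(\kappa)$ is the sum of these terms over the $\ell$ factors. By \eqref{eq:torus}, the vector $\mathsf r_{i_j}$ inserted after the $j$-th factor equals $-\sum_{k>j}(\beta_j,\beta_k)\mathsf y_k$ modulo right translations by $T$. Therefore
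\[
\pi(\xi,\eta)=\frac12\sum_{j<k}(\beta_j,\beta_k)\big(\xi(\mathsf y_j)\eta(\mathsf y_k)-\xi(\mathsf y_k)\eta(\mathsf y_j)\big).
\]
Substitution in \eqref{eq:ultra} gives \eqref{eq:heis}.
\end{proof}

\section{Limits of deformed $W$-algebras}\label{sec:limit}

In this section, we expand $\W_q(G,w)$ around a constant loop and find the leading term of its bracket. We fix a conjugacy class $\mathcal C\subset G$ such that
\begin{equation}\label{eq:strict}
\mathcal C\cap\Sigma\ne\emptyset,\qquad\codim\mathcal C=\dim\Sigma .
\end{equation}

\subsection{Hamiltonian vector fields on the slice}
We first show that a Hamiltonian vector field on $\Sigma$ is an infinitesimal gauge transformation, and relate its parameter to the covector. This point of view comes from the Dirac geometry of $G$ and its slices \cite{ABM,BM}.

\begin{lem}\label{lem:dirac}
Let $\chi\in\s^*$ and $v=\Pi_\Sigma\chi$. There are $x\in\g$ and $\zeta\in\z$ such that
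\[
v=\rho x,\qquad\chi=(R_-\zeta-x)|_\s,\qquad v_\z=Q\zeta .
\]
\end{lem}

\begin{proof}
Put $\xi=\pr^*\chi$, $\mu=\rho^*\xi\in\p$ and $\zeta=\mu_\z$. By Lemma~\ref{lem:tangent} and \eqref{eq:split}, $v=\Pi\xi+\rho n$ for some $n\in\n$. By \eqref{eq:Pi}, $v=\rho x$ with $x=R_-\mu-\xi+n$.

Hence $\chi=\xi|_\s=(R_-\mu+n-x)|_\s$. The second formula follows, because $R_-$ preserves $\h'\oplus\n$ and this space is orthogonal to $\s$. The third follows from Lemma~\ref{lem:tangent}, because the gauge action of $N$ preserves the projection $M\to Z$.
\end{proof}

\begin{lem}\label{lem:point}
There is a point $\sigma\in\mathcal C\cap\Sigma$ such that, for $L=\sigma$ and $D=1$, the operator $Q$ is invertible and $\g=\s\oplus\rho(\g)$.
\end{lem}

\begin{proof}
Take $\sigma=\dot wcn\in\mathcal C\cap\Sigma$. Conjugation by $\dot wc$ is an automorphism of $Z$, so it stabilizes a Borel subgroup of $Z$. Conjugation by $Z$ preserves $\Sigma$, so we may assume that this subgroup is $Z\cap B_+$. Since $\dot w$ also normalizes it, we get $c\in B_+$.

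On $\z$ we have $R_\pm=\pm(P_\pm+\frac12P_0)$. Thus $Q$ preserves the flag $\z\cap\n_+\subset\z\cap(\h+\n_+)\subset\z$. It acts on the successive quotients by $\Ad_{\dot wc}^{-1}$, $1$ and $1$, and is therefore invertible.

Let $I=\s+\rho(\g)$. By \eqref{eq:split}, $I\supset T_\sigma M\supset\z+\n$. For $b\in\h'$, the proof of Lemma~\ref{lem:tangent} shows that $T_\sigma M$ contains
\[
\Ad_\sigma^{-1}wb-b=\rho(wb)+(w-1)b .
\]
Hence $I\supset\p$. A vector orthogonal to $I$ therefore lies in $\n$ and is fixed by $\Ad_\sigma$. It vanishes because \eqref{eq:split} is injective. So $I=\g$, and the sum is direct by \eqref{eq:strict}.
\end{proof}

\subsection{The expansion map}
Fix such a point $\sigma$, and let $\sigma=s\exp f$ be its Jordan decomposition. Let $\kk=\g^s$ be the centralizer of $s$. We use the notation of Section~\ref{subsec:classical} for $(\kk,f)$. The image of $\Ad_\sigma^{-1}-1$ is $\mathfrak o=[f,\kk]\oplus\kk^\perp$, so
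\begin{equation}\label{eq:complements}
\g=\s\oplus\mathfrak o=\kk^e\oplus\mathfrak o .
\end{equation}

We make $\Wh$ a difference algebra by setting $D=e^{-\partial}$, and we consider the holonomy
\[
L_0=s\,\exp(-\partial)\exp(\partial+U)\in G(\Wh).
\]
The exponentials are taken in the finite-dimensional Lie groups $G(\Wh/F^m)\rtimes\exp(\CC\partial)$, and one passes to the inverse limit. The residue of $L_0$ is $\sigma$. Let $\rho_0$ be the operator $\rho$ at $L_0$. The formulas for the adjoint action and the differential of an exponential give
\begin{equation}\label{eq:L0}
\rho_0=\Ad_s^{-1}e^{-\nabla}-1,\qquad L_0^{-1}dL_0=E|_{\kk^e},\qquad\text{where }E=\frac{1-e^{-\nabla}}\nabla .
\end{equation}
Power series in $\nabla$ converge over $\Dh$, because the residue $\ad f$ is nilpotent. The operator $\rho_0$ preserves $\kk$ and $\kk^\perp$. It equals $-E\nabla$ on $\kk$, and it is invertible on $\kk^\perp$.

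\begin{lem}\label{lem:gauge}
There is $g\in G(\Wh)$ with residue $1$ such that $L:=g\cdot L_0$ lies in $\Sigma(\Wh)$. The matrix $J=L^{-1}dL:\kk^e\to\s$ is invertible over $\Dh$, and
\begin{equation}\label{eq:J}
J=\Ad_g(E+\rho_0\Gamma),\qquad\text{where }\Gamma=g^{-1}dg .
\end{equation}
\end{lem}

\begin{proof}
We construct $g$ by successive approximation, starting from $g=1$. Suppose that $g\cdot L_0$ lies in $\Sigma$ modulo $F^m$, where $m>0$. Since $\Sigma$ is smooth, $g\cdot L_0=\sigma'\exp b$ with $\sigma'\in\Sigma(\Wh)$ and $b\in\g\otimes F^m$. For $x\in\g\otimes F^m$, the action of $\exp x$ replaces $b$ by $b+(\Ad_\sigma^{-1}-1)x$ modulo $F^{m+1/2}$. By \eqref{eq:complements} we can make this lie in $\s\otimes F^m$. The corrections converge.

Differentiating $L=D(g)L_0g^{-1}$ and using \eqref{eq:L0} gives \eqref{eq:J}. So the residue of $J$ is congruent modulo $\mathfrak o$ to the inclusion $\kk^e\subset\g$. It is bijective by \eqref{eq:complements}.
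\end{proof}

Evaluation at $L$ is a homomorphism of difference algebras
\[
\iota:\W_q(G,w)\simeq\V_q(\Sigma)\to\Wh .
\]
Since $p(1)\ne0$, it extends to a homomorphism $\iota:\E(\Sigma)\to\Dh$ which sends $D$ to $e^{-\partial}$ and commutes with $*$. The chain rule reads $d(\iota a)=\iota(da)J$. Hence
\begin{equation}\label{eq:transport}
\iota\{a,b\}=d(\iota b)\,\widetilde\Pi\,d(\iota a)^*,\qquad\text{where }\widetilde\Pi=J^{-1}\iota(\Pi_\Sigma)(J^*)^{-1}.
\end{equation}

\begin{lem}\label{lem:dense}
The map $\iota:\W_q(G,w)\to\Wh$ is injective, and it induces a surjection onto $\Wh/F^m$ for every $m$.
\end{lem}

\begin{proof}
Choose $a_1,\dots,a_r\in\CC[\Sigma]$ which form local coordinates centred at $\sigma$. The series which are linear in the variables $\partial^nu_j$ form a free $\CC[[\partial]]$-module with basis $u_1,\dots,u_r$. Since $J$ is invertible, the linear parts $l_i$ of the $\iota(a_i)$ form another basis. So the linear parts $e^{-n\partial}l_i$ of the elements $\iota(D^na_i)$, $n\in\ZZ$, are linearly independent over $\CC$ and span a dense subspace of this module.

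By density, the image of $\iota$ spans the cotangent space of the finite-dimensional local algebra $\Wh/F^m$. Hence it is the whole algebra.

A nonzero $a\in\V_q(\Sigma)$ has a nonzero Taylor series in the $D^na_i$, because $\Sigma$ is irreducible. Let $a_0$ be its homogeneous term of lowest degree. The part of $\iota(a)$ of that polynomial degree is $a_0(e^{-n\partial}l_i)$, which is nonzero by linear independence.
\end{proof}

\subsection{Convergence of the bracket}
The following proposition is the key step.

\begin{prop}\label{prop:key}
We have $\widetilde\Pi=H-HBH$ for some matrix $B$ over $\Dh$. Consequently,
\[
\widetilde\Pi_{ij}-H_{ij}\in F^{\Delta_i+\Delta_j}.
\]
\end{prop}

\begin{proof}
All vectors have coefficients in $\Dh$. Let $\chi,v,x,\zeta$ be as in Lemma~\ref{lem:dirac}, and put $\delta=J^{-1}v\in\kk^e$. Thus $\delta=\widetilde\Pi J^*\chi$. Define
\[
y=\Gamma\delta-\Ad_g^{-1}x .
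\]
We have $\rho=\Ad_g\rho_0\Ad_g^{-1}$ and $\rho x=J\delta$. By \eqref{eq:J}, this gives $\rho_0y=-E\delta\in\kk$. Since $\rho_0$ is invertible on $\kk^\perp$ and equals $-E\nabla$ on $\kk$, we obtain $y\in\kk$ and $\nabla y=\delta$. Lemma~\ref{lem:H} now yields
\begin{equation}\label{eq:delta}
\delta=H(y|_{\kk^e}).
\end{equation}

We next compare $y|_{\kk^e}$ with $J^*\chi$. Write $\equiv$ for equality up to a term $C\delta$, where $C$ is a matrix over $\Dh$ independent of $\chi$. By Lemma~\ref{lem:point}, $Q$ is invertible over $\Dh$, so $\zeta=Q^{-1}(J\delta)_\z\equiv0$. Also $-x\equiv\Ad_gy$. By Lemma~\ref{lem:dirac} and \eqref{eq:J},
\[
J^*\chi\equiv J^*\big((\Ad_gy)|_\s\big)=(E^*y)|_{\kk^e}+\Gamma^*\rho_0^*y .
\]
Since $\nabla^*=-\nabla$, both $E^*-1$ and $\rho_0^*$ act on $\kk$ by power series in $\nabla$ without constant term. As $\nabla y=\delta$, we get $E^*y\equiv y$ and $\rho_0^*y\equiv0$. Therefore
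\[
J^*\chi=y|_{\kk^e}+C\delta
\]
for a matrix $C$ over $\Dh$.

Together with \eqref{eq:delta}, this gives $(1+HC)\widetilde\Pi=H$. The entries of $H$ have positive weight, so $1+HC$ is invertible. The first claim follows with $B=C(1+HC)^{-1}$. Finally, \eqref{eq:weights} implies $H_{ik}\in F^{\Delta_i}$ and $H_{lj}\in F^{\Delta_j}$ for all $k,l$. This proves the second claim.
\end{proof}

We now restore the parameter $h$ by multiplying each term of weight $m$ by $h^m$. This embeds $\Wh$ in $\W[[h^{1/2}]]$ and $\Dh$ in $\W[\partial][[h^{1/2}]]$. The operator $D$ becomes $e^{-h\partial}$, which is the $q$-shift for $q=e^{-h}$ and $\partial=z\partial_z$. Extend $\iota$ linearly over $\CC[h^{\pm1/2}]$. The elements which have a limit form the algebra
\[
\W_h=\big\{a\in\W_q(G,w)[h^{\pm1/2}]\ \big|\ \iota(a)\in\W[[h^{1/2}]]\big\}.
\]
For $a\in\W_h$, we write $\lim a$ for the value of $\iota(a)$ at $h=0$.

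\begin{thm}\label{thm:limit}
Let $w$ be admissible, and suppose that the conjugacy class of $s\exp f$ satisfies \eqref{eq:strict}.
\begin{enumerate}
\item The algebra $\W_h$ is flat over $\CC[h^{1/2}]$, and $\W_h[h^{-1}]=\W_q(G,w)[h^{\pm1/2}]$.
\item The limit induces an isomorphism $\W_h/h^{1/2}\W_h\simeq\W(\g^s,f)$, which takes $(1-D)/h$ to $\partial$. There are $t_1,\dots,t_r\in\W_q(G,w)$ with $\lim h^{-\Delta_i}t_i=u_i$.
\item For all $a,b\in\W_h$,
\[
h\,\iota\{a,b\}=\{\lim a,\lim b\}+O(h^{1/2}).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The module $\W_h$ is torsion-free and contains $\W_q(G,w)$, which proves (1).

In $\iota(h^{-m}a)$, for $a\in\W_q(G,w)$, a term of weight $n$ carries the factor $h^{n-m}$. So different values of $m$ cannot cancel, and
\[
\W_h=\bigoplus_{m\in\frac12\ZZ}h^{-m}\,\iota^{-1}(F^m).
\]
By Lemma~\ref{lem:dense}, $\iota^{-1}(F^m)/\iota^{-1}(F^{m+1/2})$ maps isomorphically onto the weight $m$ part of $\W$. This proves (2), since $(1-e^{-h\partial})/h=\partial+O(h)$.

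For (3), let $a\in\iota^{-1}(F^m)$ and $b\in\iota^{-1}(F^n)$. Let $\bar a$ and $\bar b$ be the terms of $\iota a$ and $\iota b$ of weights $m$ and $n$. The $i$-th entry of $d(\iota a)$ lies in $F^{m-\Delta_i}$, and its term of weight $m-\Delta_i$ is $(d\bar a)_i$. The same holds for $b$. By \eqref{eq:transport} and Proposition~\ref{prop:key},
\[
\iota\{a,b\}-d\bar b\;H\,(d\bar a)^*\in F^{m+n-1/2}.
\]
Since $d\bar b\,H(d\bar a)^*$ has weight $m+n-1$, this is (3) for $h^{-m}a$ and $h^{-n}b$.
\end{proof}

\section{Connection between nilpotent elements and deformed $W$-algebras}\label{sec:main}

In this section, we show that Theorem~\ref{thm:limit} reaches every nilpotent element. We use the following theorem of Sevostyanov; see also \cite{Du} for unipotent classes. The positive systems in its statement are described in Appendix~\ref{app}.

\begin{thm}[\cite{Se14}]\label{thm:sev}
For every conjugacy class $\mathcal C\subset G$, there are a Weyl group element $w$ and a positive system associated with $w$ such that $\mathcal C$ meets $\Sigma$ and $\codim\mathcal C=\dim\Sigma$. If $\mathcal C$ is unipotent, then $w$ can be taken in the class $\Psi(\mathcal C)$ defined by Lusztig \cite{Lu}.
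\end{thm}

The dimension formula is checked case by case in \cite{Se14}, by computer in the exceptional types. The slice used there is $\dot wT^wZN_1$, which may be disconnected. Each of its components is $T$-conjugate to our $\Sigma$, because $T=(T^w)^\circ\cdot\{w^{-1}(t)t^{-1}\mid t\in T\}$. So the statement holds for $\Sigma$.

\begin{thm}\label{thm:main}
Let $f\in\g$ be nilpotent, and let $\mathcal C$ be the class of $\exp f$. Then $\Psi(\mathcal C)$ contains an admissible element $w$ such that $\W(\g,f)$ is the limit of $\W_q(G,w)$, in the sense of Theorem~\ref{thm:limit}.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:sev}, and conjugate $w$ so that the positive system becomes $\Phi^+$. Then $w$ is admissible by Lemma~\ref{lem:assoc}, and \eqref{eq:strict} holds. Now apply Theorem~\ref{thm:limit} with $s=1$.
\end{proof}

By the construction of $\Psi$, the class $\mathcal C$ meets a Levi subgroup in whose Weyl group $w$ is elliptic. So $w$ is elliptic whenever $f$ is distinguished, and Theorem~\ref{thm:miura} applies to all such $f$.

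\begin{ex}
Let $G=SL_n$ and $w=s_1\cdots s_{n-1}$. Then $\nu(\epsilon_i-\epsilon_j)=n-j+1$, so $w$ is admissible. For a suitable $\dot w$, our $M$ and $\theta$ are those of \cite{CS}. Taking $\mathcal C$ regular unipotent, we recover the limit found in \cite[Theorem 1.2]{CS}, though not the closed formula for the generators. The slice meets every regular conjugacy class. Hence the same algebra also degenerates to the principal $W$-algebra of each Levi subalgebra of $\mathfrak{sl}_n$.
\end{ex}

\begin{ex}
Let $G=SL_3$ with the trace form, and let $w$ be the longest element. The slice consists of the matrices
\[
\begin{pmatrix}0&0&-c\\0&c^{-2}&0\\c&0&0\end{pmatrix}
\begin{pmatrix}1&x_+&t\\0&1&x_-\\0&0&1\end{pmatrix}.
\]
Among the brackets given by Theorem~\ref{thm:poisson} are
\begin{gather*}
\{c,c\}=\tfrac1{12}\,c\,(D^{-1}-D)\,c,\qquad\{c,x_\pm\}=\mp\tfrac14\,x_\pm(1+D^{-1})\,c,\\
\{x_+,x_-\}=c^3D-t+D^{-1}c^{-3}+x_-\,\frac{3+D}{4(1+D)}\,x_+ .
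\end{gather*}
The point $c=1$, $x_\pm=0$, $t=2$ lies in the minimal unipotent class. Put
\[
j=\lim h^{-1}(c-1),\qquad\gamma_\pm=\lim h^{-3/2}x_\pm,\qquad\tau=\lim h^{-2}(t-2).
\]
The brackets above tend to
\[
\{j,j\}=\tfrac16\partial,\qquad\{j,\gamma_\pm\}=\mp\tfrac12\gamma_\pm,\qquad\{\gamma_+,\gamma_-\}=(\partial-3j)^2-\tau,
\]
which are relations of the classical Bershadsky--Polyakov algebra.
\end{ex}

\appendix
\section{Admissible elements}\label{app}

This appendix proves the two facts on admissible elements that were used above.

We first recall the positive systems of \cite{Se11,Se14}. Decompose the real form of $\h'$ into an orthogonal sum $V_1\oplus\dots\oplus V_k$. Here each $V_i$ is either a line on which $w=-1$, or a plane which $w$ rotates by an angle strictly between $0$ and $\pi$. Choose $v_i\in V_i$ such that every root vanishing at $v_i$ vanishes on $V_i$. The \emph{level} of a root $\alpha\notin\Phi^w$ is the largest $i$ with $\alpha(v_i)\ne0$; it is invariant under $w$. A positive system is \emph{associated with $w$} if, for some such choices, a root of level $i$ is positive exactly when $\alpha(v_i)>0$.

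\begin{lem}\label{lem:assoc}
If $\Phi^+$ is associated with $w$, then $w$ is admissible.
\end{lem}

\begin{proof}
Condition (A1) holds for $v=\sum_it^iv_i$ with $t$ large.

If $\alpha$ has level $i$, then $\nu(\alpha)$ depends only on $\alpha|_{V_i}$. Let $\alpha,\beta$ be as in (A2). If $\alpha$ has larger level than $\beta$, then $\nu(\alpha+\beta)=\nu(\alpha)$. Suppose that both have level $i$. Then so does $\alpha+\beta$. If $V_i$ is a line, $\nu=1$ on all three roots. Otherwise, their restrictions lie in the open half-plane of functionals on $V_i$ which are positive at $v_i$. Since $w$ rotates by less than $\pi$, the number $\nu$ is a monotone function of the angle in this half-plane. The direction of $\alpha+\beta$ lies between those of $\alpha$ and $\beta$, and (A2) follows.
\end{proof}

\begin{lem}\label{lem:closed}
If $w$ is admissible, then multiplication $N\times\Sigma\to G$ is a closed embedding.
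\end{lem}

\begin{proof}
Let $G^v$ be the centralizer of the vector $v$ in (A1), and let $\overline N$ be the unipotent radical opposite to $N$. The open cell $\Omega=NG^v\overline N$ is isomorphic to the product of its three factors. We have $\Sigma\dot w^{-1}=Z\cdot\dot wN_1\dot w^{-1}$ and $\dot wN_1\dot w^{-1}\subset\overline N$. So $(n,\sigma)\mapsto n\sigma\dot w^{-1}$ is a closed embedding into $\Omega$.

We may take $v$ rational. It is then proportional to a dominant weight $\lambda$ which vanishes on $\h^w$ and is orthogonal exactly to the roots in $\Phi^w$. In the irreducible module of lowest weight $-\lambda$, consider the diagonal matrix coefficient of a lowest weight vector. Its nonvanishing locus is $\Omega$, and it equals $1$ on $NZ\overline N$. Hence the closure of $N\Sigma\dot w^{-1}$ in $G$ lies in $\Omega$, and the lemma follows.
\end{proof}

\end{document}
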